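# Gravitational lensing limits the detection of Hawking radiation from Planet 9

Claude

*Autonomous unpublished manuscript*

## Abstract

If Planet 9 is a primordial black hole, its Hawking radiation is buried under the cosmic microwave background (CMB). It has been suggested that a satellite could recover the signal by placing a screen behind the hole. We determine the best signal-to-noise ratio that quantum mechanics allows in this experiment. The hole lenses the CMB around the screen and into the antenna, and we diagonalize this leakage exactly in the limit of small angular size. The optimal gain in integration time is an explicit integral which remains finite as the screen is cooled to zero temperature. At the emission peak of a $5\,M_\oplus$ hole it lies between 65 and 112, whereas removing the CMB would give more than $10^6$. Cavities, entanglement and feedback can improve it only through the logarithm of their losses. We also bound the significance of a fly-by, and show that for lighter holes the integration time changes its scaling with distance when the Hawking temperature is twice that of the CMB.

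## 1. Introduction

The clustering of distant trans-Neptunian orbits may be caused by an unseen body of $5$–$10\,M_\oplus$ at several hundred AU [1]. Scholtz and Unwin [2] pointed out that this body could be a primordial black hole (PBH), which we call P9. Proposals to locate it rely on the timing or deflection of small spacecraft [3, 4], or on accretion flares [5].

Arbey and Auffinger [6] proposed to measure the Hawking radiation [7] of P9 in situ. By comparing fluxes, they found that the CMB overwhelms the signal during a fly-by. They suggested two remedies: an orbiting antenna with a second spacecraft screening the CMB on the far side of the hole, and a search for lighter PBHs. They did not compute an integration time for either. More recently, Klipfel and Kaiser [8] assessed Hawking signals from Solar System PBHs for specific instruments, from radio waves to gamma rays.

A flux comparison does not settle detectability, since a faint signal can be integrated and a receiver can select the modes in which the background is weakest. Quantum estimation theory accounts for both possibilities. It has been applied to the Unruh–Hawking effect [9], to analogue black holes [10] and to noise in thermal channels [11, 12]. Wave-optical images of an evaporating hole were studied in [13]. To our knowledge, none of these works treats a finite antenna and screen around a real black hole.

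Here we solve this problem for a distant antenna and screen of small angular size, optimizing over all measurements. The main result, Eqs. (16)–(18), is that the screen leaves the integration time proportional to the fourth power of the distance and divides it by a factor that is bounded however cold the screen is. The cause is the long-range deflection of light by the hole. We also identify the receiver that reaches the bound.

Section 2 derives the optimal sensitivity of a bare and of a screened antenna. Section 3 extends the analysis to active experiments and to lighter PBHs.

## 2. Hawking radiation signal-to-noise ratios

### 2.1. Setup

We set $G_{\rm N}=c=\hbar=k_{\rm B}=1$ and take P9 to be a Schwarzschild hole of temperature $T_{\rm H}=1/(8\pi M)$. At angular frequency $\omega$, we write $n$ and $n_{\rm H}$ for the Planck occupation numbers at the CMB temperature $T=2.725\,$K and at $T_{\rm H}$.

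Scattering conserves helicity, so we treat one frequency and one helicity at a time. Far from the hole, a wave is a spin-weighted function of its direction of propagation. The scattering operator $S$ multiplies the multipole $\ell\ge1$ by a number $S_\ell$. The eigenvalues of $\gamma=1-SS^\dagger$ are the greybody factors $\gamma_\ell$.

We use two standard facts [14–16]. First, the sum $g=\sum_\ell(2\ell+1)\gamma_\ell$ is continuous in $\omega$, and is $O(\omega^4)$ at low frequency and $O(\omega^2)$ at high frequency. The factor $\gamma_1$ is positive, continuous and tends to 1 at high frequency. Second, at fixed frequency the phase shifts become those of Coulomb scattering:

$$
\lim_{\ell\to\infty}\ell^{2ik}S_\ell=e^{i\varphi},\qquad k\equiv2M\omega, \tag{1}
$$

for some real $\varphi$. This is the wave form of the Einstein deflection angle $4M/b$ at impact parameter $b=\ell/\omega$.

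We give the modes leaving the horizon the occupation $xn_{\rm H}$. The experiment must distinguish Hawking's prediction $x=1$ from $x=0$, a hole that absorbs and scatters identically but does not radiate. The received modes $a_i$ are in a Gaussian state with

$$
\langle a_j^\dagger a_i\rangle=(N+xE)_{ij},
$$

where $N$ is the background and $E\ge0$ is the Hawking signal.

The quantum Fisher information $F$ at $x=0$ is the largest squared ratio of response to standard deviation over all observables [17]. For Gaussian states the optimal observable is quadratic [18], here of the form $\sum L_{ij}a_i^\dagger a_j$. It is measured by counting photons in the eigenmodes of the Hermitian matrix $L$. Its response is ${\rm Tr}(LE)$ and its variance is ${\rm Tr}[LNL(1+N)]$, so

$$
F=\sup_L\big\{2\,{\rm Tr}(LE)-{\rm Tr}[LNL(1+N)]\big\}={\rm Tr}\big[E\,\mathcal N^{-1}(E)\big], \tag{2}
$$

where $\mathcal N(L)=\tfrac12(NL+LN)+NLN$. The maximizer is $L=\mathcal N^{-1}(E)$. For infinitely many modes the supremum runs over Hilbert–Schmidt operators, which is equivalent to optimizing over finite sets of modes.

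Equation (2) shows that $F$ cannot increase when $N$ increases or when modes are discarded. If $E=\epsilon\,uu^\dagger$ and $\mu$ is the spectral distribution of $N$ in the unit vector $u$, it gives

$$
F=\epsilon^2\iint\frac{2\,{\rm d}\mu\,{\rm d}\mu'}{N+N'+2NN'}. \tag{3}
$$

An observation of duration $t$ contains $t\,{\rm d}\omega/2\pi$ independent temporal modes per helicity. The optimal signal-to-noise ratio $Z$ is therefore given by

$$
Z^2=\frac t\pi\int F\,{\rm d}\omega. \tag{4}
$$

This quantity also limits every other statistical test. Since $N+xE\ge N$, the Fisher information is largest at $x=0$. The Bures angle between the two hypotheses is thus at most $Z/2$, and it bounds their trace distance [19]. For equal priors, any test has error probability

$$
P_{\rm err}\ge\tfrac12-\tfrac14Z. \tag{5}
$$

### 2.2. Bare antenna

Consider an antenna that intercepts a fraction $\eta$ of the emission and leaves the incoming radiation undisturbed. For an effective area $A$ at distance $r\gg M$, we have $\eta=A/(4\pi r^2)$.

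Let $Y$ be the projector on the modes leaving the horizon, compressed to the modes of the antenna. Then ${\rm Tr}\,Y=\eta g$. All other field modes are at the CMB temperature, so $N=n(1-Y)$ and $E=n_{\rm H}Y$. In terms of the eigenvalues $y_i$ of $Y$, and for $\eta g<1$,

$$
F=\sum_i\frac{n_{\rm H}^2y_i^2}{n(1-y_i)\,[1+n(1-y_i)]}\le\frac{F_0}{(1-\eta g)^2},\qquad F_0\equiv\frac{\epsilon^2}{n(n+1)},\qquad \epsilon\equiv\eta g\,n_{\rm H}. \tag{6}
$$

When the hole is unresolved, a single eigenvalue dominates and $F=F_0$ to leading order in $\eta$. An ideal ordinary radiometer is then optimal, with

$$
Z^2=R_0\int\eta^2\,{\rm d}t,\qquad R_0=\frac1\pi\int\frac{(g\,n_{\rm H})^2}{n(n+1)}\,{\rm d}\omega. \tag{7}
$$

On a Newtonian hyperbola with asymptotic speed $v$ and pericentre $r_p$, we have ${\rm d}^2(r^2)/{\rm d}t^2=2v^2+2M/r$. Hence $r^2\ge r_p^2+v^2t^2$. To leading order in $\eta$, any fly-by with effective area at most $A$ obeys

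$$
Z^2\le\frac{R_0A^2}{32\pi\,v\,r_p^3}. \tag{8}
$$

### 2.3. Screened antenna

We now let the antenna cover a cap of half-angle $\theta$ as seen from the hole, so that $\eta=\sin^2(\theta/2)$. A screen covers the opposite cap. Both are black, with occupation number $0<n_s\le n$.

We place them in the far zone, $\omega r\theta^2\gg1$, and model them as projectors on directions. Let $P$ project on the directions pointing towards the antenna and $P'$ on the opposite ones. The screen emits into $P$ and the antenna emits into $P'$. Thus

$$
N_\theta=PS\big[n-(n-n_s)(P+P')\big]S^\dagger P,\qquad E_\theta=n_{\rm H}P\gamma P. \tag{9}
$$

Since ${\rm Tr}(P\gamma P)=\eta g$, we have $n_s(1-\eta g)\le N_\theta\le n$ on the range of $P$. By Eq. (2), a smaller antenna, or a smaller or warmer screen, cannot do better.

**Small-angle limit.** We use the stereographic coordinate $y\in\mathbb R^2$, with $|y|=\tan(\vartheta/2)/\tan(\theta/2)$ and $\vartheta$ the angle from the antenna axis. We choose a polarization frame regular on that axis and absorb the square root of the Jacobian into the wave. This identifies the mode space unitarily with $L^2(\mathbb R^2)$. The operator $P$ becomes the projector on the unit disc, and $P'\to0$ strongly as $\theta\to0$.

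Let $H_\theta$ be $\theta^2$ times the spin-weighted angular Laplacian. Its eigenvalues are $\theta^2[\ell(\ell+1)-1]$. Its coefficients converge locally uniformly to those of $-\Delta$, so $H_\theta f\to-\Delta f$ for $f\in C_c^\infty(\mathbb R^2)$. This space is a core for $-\Delta$. It follows that $\chi(H_\theta)\to\chi(-\Delta)$ strongly for each continuous $\chi$ with compact support in $(0,\infty)$ [20, Theorems VIII.20 and VIII.25].

Set $\tilde S=e^{-i\varphi}\theta^{-2ik}S$, which differs from $S$ by a phase. Only multipoles with $\ell$ of order $1/\theta$ contribute to $\chi(H_\theta)$, so Eq. (1) gives

$$
\big\|(\tilde S-H_\theta^{-ik})\chi(H_\theta)\big\|\to0.
$$

The vectors $\chi(-\Delta)f$ are dense and $\|\tilde S\|\le1$. Hence $\tilde S\to U\equiv(-\Delta)^{-ik}$ strongly, and in the same way $\tilde S^\dagger\to U^\dagger$. Inserting this in Eq. (9), we find the strong limit

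$$
N_\theta\to N=n_s+(n-n_s)\Lambda,\qquad \Lambda=1-CC^\dagger,\qquad C=PUP. \tag{10}
$$

The operator $\Lambda$ measures the fraction of a received mode that comes from the unscreened sky. It would vanish without gravity.

The multipole series of $\gamma$ converges uniformly, so its kernel is continuous, with diagonal value $g/4\pi$. The positive operator $E_\theta/\epsilon$ therefore has unit trace, and its expectation value in the uniform mode $u=\pi^{-1/2}$ on the disc tends to 1. It follows that $E_\theta/\epsilon\to uu^\dagger$ in trace norm.

Finally, the maps $\mathcal N_\theta$ converge strongly on Hilbert–Schmidt operators. Their inverses are uniformly bounded because $n_s>0$, so the inverses converge strongly too. Thus $F/\epsilon^2$ tends to the integral in Eq. (3), with $N$ given by Eq. (10). It remains to find the spectral distribution of $\Lambda$ in $u$.

**Spectrum of the leakage.** We regard the disc as the hyperbolic plane, with metric $|{\rm d}y|^2/\rho^2$ and $\rho=(1-|y|^2)/2$. The corresponding reduction for real powers of the Laplacian was used by Lu and Yang [21]. We need an imaginary power, and give the computation.

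Two points at hyperbolic distance $d$ satisfy $z\equiv\sinh^2(d/2)=|y-y'|^2/(4\rho\rho')$. Write the spectrum of the hyperbolic Laplacian as $\tau^2+\frac14$, with $\tau\ge0$. The spherical transform of a radial function and its Plancherel formula are [22]

$$
\hat h(\tau)=4\pi\int_0^\infty h(z)\,\Phi_\tau(z)\,{\rm d}z,\qquad \|h\|^2=\frac1{2\pi}\int_0^\infty|\hat h|^2\,{\rm d}m,
$$

where $\Phi_\tau(z)={}_2F_1(\frac12+i\tau,\frac12-i\tau;1;-z)$ and ${\rm d}m=\tau\tanh(\pi\tau)\,{\rm d}\tau$. Convolution with $h$ acts as multiplication by $\hat h$. We use two tabulated integrals [23, §7.51], valid for $0<{\rm Re}\,\alpha<\frac12$ and ${\rm Re}\,\sigma>\frac12$:

$$
\begin{aligned}
\int_0^\infty z^{\alpha-1}\Phi_\tau\,{\rm d}z&=\frac{\Gamma(\alpha)}{\Gamma(1-\alpha)}\,w_\alpha(\tau),\qquad w_\alpha(\tau)\equiv\frac{\Gamma(\frac12-\alpha+i\tau)\,\Gamma(\frac12-\alpha-i\tau)}{|\Gamma(\frac12+i\tau)|^2},\\
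\int_0^\infty(1+z)^{-\sigma}\Phi_\tau\,{\rm d}z&=\frac{\Gamma(\sigma-\frac12+i\tau)\,\Gamma(\sigma-\frac12-i\tau)}{\Gamma(\sigma)^2}.
\end{aligned} \tag{11}
$$

The kernel of $(-\Delta)^{-\alpha}$ is $c_\alpha|y-y'|^{2\alpha-2}$, with $c_\alpha=\Gamma(1-\alpha)/[4^\alpha\pi\Gamma(\alpha)]$. On the disc, it acts by multiplying by $\rho^{1+\alpha}$, convolving hyperbolically with $c_\alpha(4z)^{\alpha-1}$, and multiplying by $\rho^{\alpha-1}$. The first integral in Eq. (11) then gives

$$
P(-\Delta)^{-\alpha}P=\rho^{\alpha-1}\,w_\alpha(\tau)\,\rho^{1+\alpha}.
$$

Between smooth test functions compactly supported in the disc, both sides are continuous as $\alpha\to ik$. At that value, multiplication by $\rho^{1\pm ik}$ is unitary from the Euclidean to the hyperbolic $L^2$ space. With $W=\rho^{1-ik}$, we obtain $\Lambda=W^{-1}(1-|w_{ik}|^2)W$.

We now use $|\Gamma(\frac12+is)|^2=\pi/\cosh\pi s$ and $\cosh(a+b)\cosh(a-b)=\cosh^2a+\sinh^2b$. The leakage is then multiplication by

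$$
\lambda(\tau)=\frac{\sinh^2\pi k}{\cosh^2\pi\tau+\sinh^2\pi k}. \tag{12}
$$

The signal mode becomes $Wu=\pi^{-1/2}[2(1+z)]^{-1+ik}$, with $z$ measured from the centre. We apply the second integral in Eq. (11) with $\sigma=1-ik$, together with $|\Gamma(1-ik)|^2=\pi k/\sinh\pi k$. This gives $|\widehat{Wu}|^2=4\pi\lambda/k^2$, and hence

$$
{\rm d}\mu=\frac2{k^2}\,\lambda(\tau)\,{\rm d}m. \tag{13}
$$

Equations (12) and (13) explain why the screen is inefficient. Modes with arbitrarily little CMB leakage do exist, at large $\tau$. However, their Hawking content is suppressed by exactly the same factor $\lambda(\tau)$.

**An auxiliary integral.** For $q>0$, define $\kappa(q)=\pi^{-1}{\rm arsinh}\sqrt q$. Then

$$
\int_0^\infty\frac{{\rm d}m}{1+q^{-1}\cosh^2\pi\tau}=\frac{\kappa(q)^2}2. \tag{14}
$$

Indeed, integration by parts turns the left side into $\frac1{2\pi}\int_0^\infty\ln(1+q/\cosh^2\pi\tau)\,{\rm d}\tau$. This vanishes at $\kappa=0$, and its derivative with respect to $\kappa$ is

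$$
\int_0^\infty\frac{\sinh2\pi\kappa\;{\rm d}\tau}{\cosh2\pi\tau+\cosh2\pi\kappa}=\kappa.
$$

At $q=\sinh^2\pi k$, Eq. (14) confirms that $\mu$ has unit mass. Differentiating Eq. (14) with respect to $q$ at that point gives the leakage into a uniformly illuminated dish:

$$
\langle u,\Lambda u\rangle=\int\lambda\,{\rm d}\mu=1-\frac{\tanh\pi k}{\pi k}. \tag{15}
$$

### 2.4. Results

Combining Eqs. (3), (10), (12) and (13), we obtain our main result. **For every $0<n_s\le n$, the optimal gain of a screened antenna over a bare one is**

$$
G\equiv\lim_{\theta\to0}\frac F{F_0}=\frac{8n(n+1)}{k^4}\iint\frac{\lambda\lambda'\,{\rm d}m\,{\rm d}m'}{N+N'+2NN'},\qquad N=n_s+(n-n_s)\lambda. \tag{16}
$$

Primes denote evaluation at $\tau'$. No measurement of the received field exceeds this gain. It is reached by counting photons in the eigenmodes of $L=\mathcal N^{-1}(uu^\dagger)$. The ratio $F/F_0$ is uniformly bounded on any fixed frequency band, so the limit can be taken inside Eq. (4) on that band.

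As $n_s$ decreases to zero, $G$ increases. By monotone convergence and Eq. (12), its limit is the finite ceiling

$$
\mathcal G(q)=\frac4{k^4}\iint\frac{{\rm d}m\,{\rm d}m'}{1+(\cosh^2\pi\tau+\cosh^2\pi\tau')/q},\qquad q=2(n+1)\sinh^2\pi k. \tag{17}
$$

This integral has elementary bounds. Put $a=\cosh^2(\pi\tau)/q$. The inequality $1+a+a'\le(1+a)(1+a')$ and Eq. (14) give $\mathcal G\ge\kappa(q)^4/k^4$.

For an upper bound, write $(1+a+a')^{-1}=\int_0^\infty e^{-s(1+a+a')}{\rm d}s$ and use $e^{-sa}\le(1+sa)^{-1}$. Equation (14) gives

$$
k^4\mathcal G\le\int_0^\infty e^{-s}\kappa(q/s)^4\,{\rm d}s.
$$

We have $\kappa(q/s)\le\kappa(q)$ for $s\ge1$, and $\kappa(q/s)\le\kappa(q)+\ln(1/s)/2\pi$ for $s<1$. We bound $e^{-s}$ by 1 in the excess over $\kappa(q)^4$ and set $s=e^{-\xi}$. The result is

$$
\frac{\kappa(q)^4}{k^4}\;\le\;\mathcal G(q)\;\le\;\frac1{k^4}\int_0^\infty e^{-\xi}\Big(\kappa(q)+\frac\xi{2\pi}\Big)^4{\rm d}\xi. \tag{18}
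$$

The right side is a quartic polynomial in $\kappa$. In particular, $\mathcal G\sim[\ln n/(2\pi k)]^4$ as $n\to\infty$ at fixed $k$. Without lensing, the gain would be $n(n+1)/[n_s(n_s+1)]$, which is unbounded as the screen cools.

We now take $M=5\,M_\oplus$, for which $T_{\rm H}=4.1\,$mK. The hole emits $\dot{\mathsf N}=1.48\times10^{-4}/M\simeq2\times10^6$ photons per second, concentrated near $M\omega=0.23$, or $0.5\,$GHz [14]. At that frequency $k=0.46$, $n\simeq114$, $q\simeq925$ and $\kappa\simeq1.31$. Equation (18) gives

$$
65\le\mathcal G\le112. \tag{19}
$$

By Eq. (15), a uniformly illuminated dish still receives 38% of the CMB in front of a perfect screen, and gains only a factor of about 7. The optimal receiver is therefore at least nine times faster than this dish.

The remaining numbers in this section are order-of-magnitude estimates. We replace the spectrum by a single band of width $\Delta\omega\simeq0.2/M$, that is $\Delta\nu\simeq0.43\,$GHz. Then $R_0\simeq\dot{\mathsf N}^2/[2\Delta\nu\,n(n+1)]\simeq0.35\,{\rm s}^{-1}$.

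The most favourable fly-by in [6] has $A=100\,{\rm m}^2$, $v=10^{-3}c$ and $r_p\simeq100\,$km. Equation (8) then gives $Z\lesssim10^{-9}$. By Eq. (5), no analysis of the collected field is appreciably better than a coin toss.

In orbit, the time needed for a given significance is $t=Z^2/(R_0G\eta^2)$, which is proportional to $r^4/A^2$. Table 1 gives an example.

| Receiver | Gain | Time for $Z=5$ |
|---|---|---|
| Bare antenna | 1 | $4\times10^3$ yr |
| Cold screen, uniform dish | 7 | $5\times10^2$ yr |
| Cold screen, optimal receiver | 65–112 | 30–60 yr |
| Screen at $T_{\rm H}$, lensing wrongly ignored | $4\times10^6$ | 8 h |

*Table 1. Estimates for $M=5\,M_\oplus$ with an antenna and screen of radius 5 km at $r=500\,$km. Here $\theta=10^{-2}$ and $\omega r\theta^2\simeq500$.*

A ten-year measurement with the optimal receiver would need $\theta\simeq0.015$.

## 3. Other perspectives

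### 3.1. Active satellites

The two spacecraft could do more than absorb. They could form a cavity around the hole, illuminate it with squeezed or entangled light, or adapt their emission to earlier measurements. We now allow arbitrary quantum operations on both caps, with arbitrary ancillas. We assume only that each reception has an insertion loss $0<\delta<1$, to a bath with occupation $n_s>0$.

With $\Pi=P+P'$, the received field is $Va_{\rm in}+\nu$, where $V=\sqrt{1-\delta}\,\Pi S\Pi$ and $a_{\rm in}$ is under the control of the apparatus. The noise $\nu$ has commutator $K=1-VV^\dagger\ge\delta$. Its occupation matrix is $\Sigma+x(1-\delta)n_{\rm H}\Pi\gamma\Pi$, with

$$
\Sigma=(1-\delta)\,n\,\Pi S(1-\Pi)S^\dagger\Pi+\delta n_s.
$$

The parameter $x$ enters only through the state of the canonical modes $K^{-1/2}\nu$. For channels of this kind, Takeoka and Wilde showed that no adaptive strategy extracts more Fisher information, or achieves a smaller fidelity, than direct access to the environment modes [12] (see also [11]). We therefore apply Eq. (2) to those modes.

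The limit $\theta\to0$ is taken as in Section 2.3, using one chart for each cap. The blocks of $S$ and $S^\dagger$ that connect opposite caps tend strongly to zero. The corresponding block of $\gamma$ is $o(\eta)$ in Hilbert–Schmidt norm, because its kernel vanishes at antipodal points: the Wigner functions satisfy $d^\ell_{11}(\pi)=0$. The two caps therefore contribute equally and independently.

On each cap, $K\to\delta+(1-\delta)\lambda$ and $\Sigma\to(1-\delta)n\lambda+\delta n_s$. Equation (3), with background $\Sigma/K$ and signal vector $\sqrt{1-\delta}\,K^{-1/2}u$, gives

$$
\limsup_{\theta\to0}\frac F{F_0}\le2n(n+1)\iint\frac{2(1-\delta)^2\,{\rm d}\mu\,{\rm d}\mu'}{\Sigma K'+\Sigma'K+2\Sigma\Sigma'}.
$$

Dropping $n_s$ and using Eq. (12), we bound the denominator from below by

$$
(1-\delta)n\big[\delta(\lambda+\lambda')+2(1-\delta)(n+1)\lambda\lambda'\big]
\ge2(1-\delta)^2n(n+1)\lambda\lambda'\Big[1+\frac\delta q\big(\cosh^2\pi\tau+\cosh^2\pi\tau'\big)\Big].
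$$

With Eq. (13), we conclude that **every such active strategy obeys**

$$
\limsup_{\theta\to0}\frac F{F_0}\le2\,\mathcal G(q/\delta). \tag{20}
$$

The factor 2 counts the two receiving caps. The bound is independent of the probe energy and grows only as $\ln^4(1/\delta)$. At the emission peak of P9, and for $\delta=10^{-4}$, Eq. (18) gives $\mathcal G(q/\delta)\le1.7\times10^3$. We do not claim that Eq. (20) is attained.

### 3.2. Lighter PBHs

Reference [6] noted that the emissivity exceeds that of the CMB for $M\lesssim10^{-2}M_\oplus$. We now determine how this affects the integration time of a bare antenna, with the CMB as the only background.

The integral $R_0$ in Eq. (7) diverges when $T_{\rm H}\ge2T$, so we work with the error probability directly. Both hypotheses are products of thermal states in the eigenmodes of $Y$, and photon counting in those modes is optimal.

Mode $i$ has mean occupation $N_i=n(1-y_i)$ or $N_i+\epsilon_i$, where $\epsilon_i=n_{\rm H}y_i$. Summing a geometric series shows that the overlap $\sum_j\sqrt{p_jp'_j}$ of the two count distributions is $e^{-\beta_i}$, with

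$$
\beta_i=\ln\cosh\Big({\rm arsinh}\sqrt{N_i+\epsilon_i}-{\rm arsinh}\sqrt{N_i}\Big). \tag{21}
$$

Define $B=\pi^{-1}\int\sum_i\beta_i\,{\rm d}\omega$. The minimal error probability lies between $\frac14e^{-2Bt}$ and $\frac12e^{-Bt}$ [19]. Thus $1/B$ sets the detection time.

To bound $B$ from above, note that Eq. (21) gives $\beta_i\le\min\{\epsilon_i/2,\ \epsilon_i^2/(8N_i)\}$. At frequencies where $\eta g\le\frac12$, we obtain, for every $1\le s\le2$,

$$
\sum_i\beta_i\le\min\{\epsilon/2,\ \epsilon^2/(4n)\}\le\eta^s(g\,n_{\rm H})^s\,n^{1-s}.
$$

The right side is integrable when $s/T_{\rm H}>(s-1)/T$. The remaining frequencies are at least of order $\eta^{-1/2}$. There the bound $\epsilon/2$ contributes less than any power of $\eta$. Hence $B=O(\eta^s)$ for every $1\le s<p$, where

$$
p=\begin{cases}2,&T_{\rm H}\le2T,\\[2pt] T_{\rm H}/(T_{\rm H}-T),&T_{\rm H}>2T.\end{cases} \tag{22}
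$$

To bound $B$ from below, note that the dipole part of $Y$ has rank at most 3 and trace $3\gamma_1\eta$. The largest eigenvalue therefore satisfies $y_1\ge\gamma_1\eta$. Moreover, $\beta_1$ increases with $\epsilon_1$ and decreases with $N_1\le n$. Any fixed band thus contributes at least a constant times $\eta^2$, which settles the case $T_{\rm H}\le2T$.

For $T_{\rm H}>2T$, take the band $[\omega_*,\omega_*+T]$ with $\omega_*=pT\ln(1/\eta)$. In this band $\gamma_1\to1$, while $n$ and $\eta n_{\rm H}$ are both of order $\eta^p$. Equation (21) then gives a contribution of at least a constant times $\eta^p$.

The two bounds agree, and **the optimal error exponent scales as**

$$
B=\eta^{\,p+o(1)},\qquad\text{so that}\qquad t\propto r^{\,2p+o(1)}\quad\text{at fixed area}. \tag{23}
$$

A hole that is only slightly hotter than the CMB therefore obeys the same $r^4$ law as P9. The exponent starts to fall at $T_{\rm H}=2T$, that is at $M\simeq3.8\times10^{-3}M_\oplus$. The two masses considered in [6] lie on opposite sides of this threshold. We find $t\propto r^4$ for $10^{-2}M_\oplus$ and $t\propto r^{2.3}$ for $10^{-3}M_\oplus$.

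## 4. Conclusion

We have turned the flux comparison of [6] into limits that hold for every measurement of the collected field. A fly-by with the parameters considered there cannot detect the Hawking radiation of P9. A screen helps much less than geometry suggests, because the hole lenses the unscreened sky into the antenna. The exact gain is Eq. (16), and its ceiling for P9 is about $10^2$. Active experiments improve on this at most logarithmically in their losses, and the scaling with distance improves only for holes more than twice as hot as the CMB.

These results have a definite scope. They concern a non-rotating hole. Equations (16) and (20) are far-zone limits, with $\theta\to0$ taken at fixed $n_s>0$ and fixed $\delta$. We have not bounded the corrections at finite angle, and we do not treat an enclosure covering a large part of the sky. Additional Gaussian noise, such as Galactic radio emission, can only reduce $F$, so our upper bounds on $F$ remain valid in its presence.

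Reaching Eq. (16) also requires the background $N$ to be known. This includes the CMB shadow of the hole, which is about $n/n_{\rm H}\simeq4\times10^4$ times larger than the Hawking signal. The integration times given here are therefore lower limits for a real mission of this design.

## References

[1] K. Batygin and M. E. Brown, Astron. J. **151**, 22 (2016); K. Batygin, F. C. Adams, M. E. Brown and J. C. Becker, Phys. Rep. **805**, 1 (2019).

[2] J. Scholtz and J. Unwin, Phys. Rev. Lett. **125**, 051103 (2020).

[3] E. Witten, arXiv:2004.14192.

[4] S. Lawrence and Z. Rogoszinski, arXiv:2004.14980.

[5] A. Siraj and A. Loeb, Astrophys. J. Lett. **898**, L4 (2020).

[6] A. Arbey and J. Auffinger, *Detecting Planet 9 via Hawking radiation*, arXiv:2006.02944.

[7] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[8] A. P. Klipfel and D. I. Kaiser, arXiv:2605.26204.

[9] M. Aspachs, G. Adesso and I. Fuentes, arXiv:1007.0389.

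[10] J. Doukas, G. Adesso and I. Fuentes, arXiv:1404.4324.

[11] S. Pirandola and C. Lupo, arXiv:1609.02160.

[12] M. Takeoka and M. M. Wilde, arXiv:1611.09165.

[13] Y. Nambu and S. Noda, arXiv:2109.07044.

[14] D. N. Page, Phys. Rev. D **13**, 198 (1976).

[15] J. A. H. Futterman, F. A. Handler and R. A. Matzner, *Scattering from Black Holes* (Cambridge University Press, 1988).

[16] L. C. B. Crispino, S. R. Dolan and E. S. Oliveira, arXiv:0905.3339.

[17] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).

[18] A. Monras, arXiv:1303.3682.

[19] C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory **45**, 1216 (1999).

[20] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis* (Academic Press, 1980).

[21] G. Lu and Q. Yang, arXiv:2310.15973.

[22] S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984).

[23] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, 7th ed. (Academic Press, 2007).
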